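# Ergodic universality with prescribed Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crispim and Díaz proved that GIKN measures, a special class of rank-one measures, are dense in the level sets of the central Lyapunov exponent of certain partially hyperbolic sets. We show that the isomorphism type of the approximating measures can be prescribed at will. In an isolated homoclinic class of a $C^1$-generic diffeomorphism, the fully supported copies of any aperiodic ergodic zero-entropy system are dense in every interior level set of the whole Lyapunov vector, subject only to a necessary condition on the period. No domination is assumed, and zero exponents are allowed. For blender-minimal diffeomorphisms we realize every aperiodic ergodic system below the optimal entropy bound.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a closed $d$-manifold $M$. Write $L(\mu)=(\lambda_1(\mu)\ge\dots\ge\lambda_d(\mu))$ for the Lyapunov vector of an invariant measure. For a homoclinic class $H$, let $\mathcal L(H)$ be the closure of the set of Lyapunov vectors of its periodic orbits. *Index* means unstable dimension.

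A set is *strongly partially hyperbolic* if it has a partially hyperbolic splitting $E^{uu}\oplus E^c\oplus E^{ss}$ with $\dim E^c=1$. Crispim and Díaz [CD] consider two such settings.

* **(G)** $f$ is $C^1$-generic, and $H$ is an isolated, strongly partially hyperbolic homoclinic class containing saddles of different indices.
* **(M)** $H=M$ and $f$ is *blender-minimal*: it is strongly partially hyperbolic, both strong foliations are minimal, and it has a stable and an unstable blender-horseshoe.

In these settings, let $\mathcal M^\alpha_{\rm erg}$ be the set of ergodic measures on $H$ with central exponent $\alpha$. Let $\alpha_{\inf},\alpha_{\sup}$ be the infimum and supremum of these exponents, and put $\mathcal H(\alpha)=\sup\{h(\mu):\mu\in\mathcal M^\alpha_{\rm erg}\}$.

### Known results

* The main theorems of [CD] say that, in (G) and (M), aperiodic GIKN measures are dense in $\mathcal M^\alpha_{\rm erg}$ for $\alpha\in(\alpha_{\inf},\alpha_{\sup})$. These measures, defined in §5, have rank one by work of Kwietniak, Łącka and Trilles quoted in [CD].
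* Díaz, Gelfert, Wang and Yang [DGWY] removed partial hyperbolicity. Generically, every $\alpha\in\operatorname{int}\mathcal L(H)$ is the Lyapunov vector of a GIKN measure with support $H$. If $H$ is isolated, such measures are dense among the invariant measures with vector $\alpha$.
* In (M), Díaz, Gelfert, Rams and Zhang [DGRZ] realize every entropy in $[0,\mathcal H(\alpha))$ within $\mathcal M^\alpha_{\rm erg}$.

These results do not prescribe the isomorphism type. Universality theorems under specification, such as [QS] and [CM], do prescribe it. Here they apply only inside hyperbolic sets, so they cannot produce a zero exponent or full support in a nonhyperbolic class.

### New results

A *system* is an invertible, ergodic, aperiodic measure-preserving map $T$ of a standard probability space. A *copy* of $T$ is an $f$-invariant measure $\mu$ such that $(f,\mu)$ is isomorphic to $T$.

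For each index occurring in $H$, take the gcd of the periods of the periodic orbits of that index in $H$. Let $\ell(H)$ be the lcm of these numbers. Call $T$ *compatible* if the cyclic permutation of $\ell(H)$ points is a factor of $T$. A generic isolated class consists of $\ell(H)$ disjoint, cyclically permuted, mixing pieces [AC]. So there compatibility is necessary, and it is automatic if $H$ is mixing. It is also automatic in (M).

**Theorem A.** *Let $f$ be $C^1$-generic, $H$ any nontrivial homoclinic class, and $\alpha\in\operatorname{int}\mathcal L(H)$. There is $h_*>0$ such that the following holds for every compatible system $T$.*

1. *If $h(T)<h_*$, then $T$ has a copy $\mu$ with $L(\mu)=\alpha$ and $\operatorname{supp}\mu=H$.*
2. *If $h(T)=0$ and $H$ is isolated, these copies are dense among the ergodic measures on $H$ with Lyapunov vector $\alpha$.*

By [DGWY, Theorem B], the density in (2) extends to all invariant measures with vector $\alpha$.

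**Theorem B.** *Assume (G) or (M), and let $\alpha\in(\alpha_{\inf},\alpha_{\sup})$. For a compatible system $T$, let $\mathcal C$ be the set of its copies in $\mathcal M^\alpha_{\rm erg}$ with support $H$.*

1. *If $h(T)=0$, then $\mathcal C$ is dense in $\mathcal M^\alpha_{\rm erg}$.*
2. *If $h(T)$ is small enough, depending on $f,H,\alpha$, then $\mathcal C\neq\emptyset$.*
3. *Assume (M) or $\alpha\ne0$, and let $h(T)<\mathcal H(\alpha)$. Then $\mathcal C\ne\emptyset$, and a measure $\mu\in\mathcal M^\alpha_{\rm erg}$ lies in $\overline{\mathcal C}$ if and only if $h(\mu)\ge h(T)$.*

**Addendum.** *If $T$ is an odometer, the copies in Theorems A and B can be chosen to be GIKN measures.*

Thus the density theorems of [CD] and [DGWY] correspond to a single choice of $T$. In a mixing class one may instead take any irrational rotation, or the time-one map of a horocycle flow. In (M) one obtains fully supported Bernoulli measures with zero central exponent and any entropy in $(0,\mathcal H(0))$. The bound in B(3) is optimal, since $\mathcal C=\emptyset$ when $h(T)>\mathcal H(\alpha)$.

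We do not identify the optimal entropy bound in Theorem A, or in (G) at $\alpha=0$. We do not treat boundary values of $\alpha$.

### Method

We replace the periodic orbits in the scheme of [GIKN] by factor maps from $T$ into hyperbolic sets, and alternate two modifications on Rokhlin towers.

One modification moves an exponent towards zero. It uses a blender and Liao–Gan shadowing, as [BZ] and [CD] do for periodic orbits, and it erases some information about $T$. The other restores that information and corrects the remaining exponents. It uses markers and codes in the tradition of Krieger's theorem and [CM]. To work without domination, we construct a blender that has a dominated splitting into lines.

## 2. An abstract theorem

Fix $f$, an infinite transitive chain recurrence class $H$, an integer $0<u<d$, and a set $I\subset\{1,\dots,d\}$.

A compact invariant set is *$I$-dominated* if, for each $i\in I$, it has a dominated splitting $F\oplus E_i\oplus F'$ (strongest first) with $\dim F=i-1$ and $\dim E_i=1$. This property passes to finite unions and to the maximal invariant sets of small neighborhoods. On such a set, $\psi_i=\log\|Df|E_i\|$ is continuous and $\lambda_i(\mu)=\int\psi_i\,d\mu$.

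We assume that either $I=\{1,\dots,d\}$ or $H$ is $I$-dominated. In §§2–5 we write $L=(\lambda_i)_{i\in I}$, and use the sup norm on $\mathbb R^I$ and the Wasserstein distance $W_1$ on measures. Fix $\Lambda\ge\max\{1,\sup\log\|Df^{\pm1}\|\}$.

Let $\mathcal K$ be the family of compact invariant sets $K\subsetneq H$ that are chain transitive, $I$-dominated, hyperbolic of index $u$, and contain a periodic orbit. Let $\ell$ be the gcd of the periods of the periodic orbits in $\mathcal K$. We consider two hypotheses.

**(H1)** Any two members of $\mathcal K$ lie in a third. The periodic orbits in $\mathcal K$ are dense in $H$. Each such orbit $Q$ has a homoclinic point $z\notin Q$ with $Q\cup\mathrm{Orb}(z)\in\mathcal K$.

**(H2)** $H$ is not hyperbolic and $c:=u+1\in I$. There are a saddle $p\in H$ of index $u$, a compact set $U$, a compact $u$-disc $\Delta^u\subset W^u(p)$, a compact set $\Delta^s\subset W^s(\mathrm{Orb}(p))$, and $b,b'>0$ with the following properties.

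* (a) The maximal invariant set of $U$ is $I$-dominated, and its strongest $u$-dimensional bundle is uniformly expanded. The orbit of $p$ and the discs $f^{-j}(\Delta^u)$, $j\ge0$, lie in $\operatorname{int}U$.
* (b) For every disc $D$ sufficiently $C^1$-close to $\Delta^u$ and every $n\ge0$, there is $w\in D$ whose forward orbit lies in $U$, such that $f^n(w)\in\Delta^s$ and the $c$-th largest singular value of $Df^n(w)$ is at least $e^{bn-b'}$.

Let $\mathcal N$ be the set of finite convex combinations of ergodic measures carried by members of $\mathcal K$. Define the compact convex set
$$\mathcal D=\overline{\{(m,L(m),h'):\ m\in\mathcal N,\ 0\le h'\le h(m)\}}.$$
Let $\mathcal E$ be its projection to $\mathbb R^I$. On $\mathcal E$ define the concave function
$$h_*(\alpha)=\max\{h':(m,\alpha,h')\in\mathcal D\text{ for some }m\}.$$

**Theorem C.** *Assume (H1) and one of the following.*

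* *(i) $\mathcal E$ contains a neighborhood of $\alpha$.*
* *(ii) (H2) holds, $\alpha_c=0$, and $\mathcal E$ contains a neighborhood of $\alpha$ in the hyperplane $\{\alpha'_c=0\}$.*

*Then $h_*(\alpha)>0$. Suppose that the system $T$ has the $\ell$-cycle as a factor, that $h(T)<h_*(\alpha)$, and that $(\mu,\alpha,h(T))\in\mathcal D$. Then $\mu$ is a limit of copies of $T$ with support $H$ and $L=\alpha$. If $T$ is an odometer, these copies can be chosen GIKN.*

## 3. Shadowing and graphs

Let $K\in\mathcal K$. Let $X\supset K$ be an $I$-dominated set with a dominated splitting $F^u\oplus F^{cs}$, where $F^u$ has dimension $u$ and is uniformly expanded. Let $\psi:X\to\mathbb R$ be continuous, with
$$\|Df^n|F^{cs}(x)\|\le \mathrm{const}\cdot\exp\sum_{i<n}\psi(f^ix).$$
Fix $C,\kappa>0$ such that all orbits in $K$ satisfy
$$\sum_{i=j}^{j+n-1}\psi(x_i)\le C-\kappa n\qquad\text{for all }n\ge0.\tag{1}$$
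A pseudo-orbit $(x_i)_{i\in\mathbb Z}$ in $X$ is *tame* if (1) holds for all $j$ in a set $J\subset\mathbb Z$ such that:

* $J$ contains every $j$ with $x_j\ne f(x_{j-1})$;
* $\{j\in J:x_j\in K\}$ has bounded gaps in $\mathbb Z$.

If $X=K$, we take $\psi$ to be a negative constant, and all pseudo-orbits are tame.

The next lemma is a form of the Liao–Gan lemma [Ga]. We include a proof because we need uniqueness.

**Lemma 1.** *For every small $\varepsilon_0>0$ there is $\delta>0$ such that each tame $\delta$-pseudo-orbit is $\varepsilon_0$-shadowed by a unique orbit. This orbit lies in $H$.*

*Proof.* In exponential charts at the points $x_n$, a shadowing orbit is a sequence with $|v_n|\le\varepsilon_0$ and
$$v_{n+1}=B_n(v_n)v_n+e_{n+1}.$$
Here $|e_n|\le\delta$, $e_n=0$ for $n\notin J$, and $B_n(v)$ is the average of the derivative along the segment $[0,v]$.

For small $\varepsilon_0,\delta$, the cone criterion gives every such cocycle $B_n=B_n(v_n)$ an invariant splitting close to $F^u\oplus F^{cs}$. Its first bundle is uniformly expanded. Cutting time into long blocks of fixed length and using (1), we get on the second bundle
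$$\|B_{n-1}\cdots B_j\|\le C'e^{-\kappa(n-j)/2}\qquad(j\in J,\ n\ge j).\tag{2}$$
Hence
$$w_n=\sum_{j\le n}B_{n-1}\cdots B_j\,e_j^{cs}-\sum_{j>n}(B_{j-1}\cdots B_n)^{-1}e^u_j$$
solves $w_{n+1}=B_nw_n+e_{n+1}$. It satisfies $|w_n|\le C''\delta\le\varepsilon_0$ for small $\delta$. The map $(v_n)\mapsto(w_n)$ is continuous in the product topology, so the Schauder–Tychonoff theorem gives a shadowing orbit.

The difference of two solutions is a bounded orbit of a cocycle of the same kind. Its first component vanishes by forward expansion. Its second vanishes by (2), letting $j\to-\infty$.

Finally, cut the pseudo-orbit at times $j<j'$ in $J$ with $x_j,x_{j'}\in K$, and continue it by true orbits at both ends. The result is tame with constant $3C$, and we choose $\delta$ for that constant. Its shadow is asymptotic to the hyperbolic set $K$ in both directions, so it lies in the chain class $H$. Let $j\to-\infty$ and $j'\to\infty$, and use uniqueness. ∎

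**Graphs.** Consider a finite strongly connected graph whose vertices are labelled by points of $X$. Suppose that its bi-infinite paths are tame $\delta$-pseudo-orbits, with a common bound on the gaps. By uniqueness, shadowing defines a continuous equivariant map from paths to $H$. For small $\varepsilon_0$ the image is transitive and $I$-dominated, contains periodic orbits, and is hyperbolic of index $u$ by (2). So the image belongs to $\mathcal K$ unless it equals $H$.

Every closed path is shadowed by a periodic orbit in $\mathcal K$. Therefore **the length of every closed path is divisible by $\ell$**.

Call $K\in\mathcal K$ *complete* if it contains finitely many periodic orbits whose periods have gcd $\ell$. By (H1), every member of $\mathcal K$ lies in a complete one. The *graph of a complete $K$* has as vertices a fine finite net in $K$ that contains those periodic orbits. It has an edge $v\to v'$ when $\operatorname{dist}(fv,v')<\delta$.

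Let $\mathrm{pr}$ be a Borel nearest-point map from $K$ to the net. Take the net so fine that $\operatorname{dist}(\mathrm{pr}\,x,x)$ and $\operatorname{dist}(f\,\mathrm{pr}\,x,fx)$ are less than $\min(\delta/3,\varepsilon_0)$. Then orbits and fine pseudo-orbits project to paths. Hence the graph is strongly connected, and its period is exactly $\ell$. For small $\varepsilon_0$ its shadows form a proper subset of $H$.

The vertices therefore split into $\ell$ cyclic classes. There is $k_0$ such that any two vertices are joined by paths of every length $\ge k_0$ in the appropriate residue class mod $\ell$.

## 4. Two modifications

Fix a system $(Y,\nu,T)$ of finite entropy $h$ that has the $\ell$-cycle as a factor. Fix a finite generator $\mathcal P$, which exists by Krieger's theorem.

A *model* is a measurable map $\varphi:Y\to K$, for some $K\in\mathcal K$, with $\varphi T=f\varphi$ almost everywhere. It need not be injective. Put $\mu_\varphi=\varphi_*\nu$ and $L(\varphi)=L(\mu_\varphi)$.

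An *itinerary* in a graph as above is a measurable map from $Y$ to the vertices that sends $T$-orbits to paths. Shadowing turns it into a model that is pointwise $\varepsilon_0$-close to it.

Models exist. Take a set of positive measure, inside one atom of the $\ell$-cycle factor, whose return times are at least $k_0$. Fill each return interval with a closed path at a fixed vertex.

For a measurable map $\varphi:Y\to M$, define its *decoding error*
$$\operatorname{err}(\varphi)=\inf\ \nu\{y:\varphi(y)\notin C_{\mathcal P(y)}\},$$
where the infimum is over pairwise disjoint compact sets $(C_P)_{P\in\mathcal P}$. By regularity, Borel sets give the same infimum. If $\varphi$ is equivariant and $\operatorname{err}(\varphi)=0$, then $\mathcal P$ is measurable with respect to $\varphi$. In that case $\varphi$ is an isomorphism onto $(f,\varphi_*\nu)$.

A model $\varphi'$ is a *$(t,\varepsilon)$-modification* of $\varphi$ if there is $S\subset Y$ such that
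$$\nu(S)>1-t-\varepsilon,\qquad \operatorname{dist}(\varphi,\varphi')<\varepsilon\ \text{ on }S,\qquad W_1\big(\varphi_*\nu(\cdot\,|S),\mu_\varphi\big)<\varepsilon .$$
Fix $\varphi$, $t>0$ and a continuous function $g\ge0$. Integrating over $S$ shows that, for small $\varepsilon$, every such modification satisfies
$$\int g\,d\mu_{\varphi'}\ge(1-2t)\int g\,d\mu_\varphi.\tag{3}$$

**Towers.** Let $Y_0$ be an atom of an $\ell$-cycle factor, and let $E_N$ be sets with $\nu(E_N)\to1$. The strong Rokhlin lemma for $T^\ell|Y_0$ gives towers of height $N\in\ell\mathbb N$ with bases $B\subset Y_0\cap E_N$ and $N\nu(B)\to1$. Thus we may assume that all base points are typical for finitely many applications of the Birkhoff and Shannon–McMillan–Breiman theorems.

Put $\omega(\eta)=H_2(\min\{\eta,\frac12\})+\eta\log|\mathcal P|$, where $H_2$ is the binary entropy function. There are at most $e^{n\omega(\eta)}$ ways to select at most $\eta n$ of $n$ positions and label them by $\mathcal P$.

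**Lemma 2 (rewriting).** *Let $\varphi$ be a model, $m\in\mathcal N$, $s\in(0,1)$ and $\varepsilon>0$. There is an $(s,\varepsilon)$-modification $\varphi'$ with*
$$W_1\big(\mu_{\varphi'},(1-s)\mu_\varphi+sm\big)<\varepsilon,\qquad |L(\varphi')-(1-s)L(\varphi)-sL(m)|<\varepsilon.$$
*If $\operatorname{err}(\varphi)<\eta$ and $s(h(m)-h)>(1-s)\omega(\eta)$, we can also require $\operatorname{err}(\varphi')<\varepsilon$.*

*Proof.* We prove the full statement. For the first assertion alone, use a single fixed message below.

*Set-up.* Write $m=\sum_i w_im_i$ with $w_i>0$ and $m_i$ ergodic. Take $K\in\mathcal K$ containing $\varphi(Y)$ and carrying $m$. Since $K\ne H$, (H1) gives a periodic orbit $Q$ disjoint from $K$, a homoclinic point $z$ of $Q$, and a complete $\hat K\supset K\cup Q\cup\mathrm{Orb}(z)$.

Choose compact sets $C_P$ witnessing $\operatorname{err}(\varphi)<\eta$. Choose $\beta>0$ with
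$$s(h(m)-h-2\beta)>(1-s)\omega(\eta).\tag{4}$$
By Katok's entropy formula [Ka], there is $\rho>0$ such that, for large $n$, every set of $m_i$-measure at least $1/(2\ell)$ contains an $(n,\rho)$-separated set of at least $e^{n(h(m_i)-\beta)}$ points.

Take $\varepsilon_0$ small, and less than one tenth of each of the following numbers:

* $\rho$ and $\operatorname{dist}(Q,K)$;
* the distances between the sets $C_P$;
* the distance from $z$ to the rest of its orbit closure.

Use the graph of $\hat K$ for this $\varepsilon_0$. Let $Y_0$ be the set where $\mathrm{pr}\,\varphi$ lies in cyclic class $0$, and put $k_1=k_0+\ell$. Choose $j_0$ with $\operatorname{dist}(f^jz,K)>\frac12\operatorname{dist}(Q,K)$ for $|j|\ge j_0$, and put $j_1=j_0+k_1+1$. The *marker* is the path $(\mathrm{pr}\,f^jz)_{|j|\le j_1}$.

*The itinerary.* Take a tower of large height $N$ with typical base $B\subset Y_0$, and let $n_0=\lfloor(1-s)N\rfloor$. Keep the itinerary $\mathrm{pr}\,\varphi$ outside the tower and on its first $n_0$ levels.

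On the remaining levels above $y\in B$, write the marker, and then for each $i$ a *code word* of length $n_i=sw_iN+O(1)$. Join consecutive pieces, and finally rejoin $\mathrm{pr}\,\varphi(T^Ny)$, by paths of length between $k_0$ and $k_1$. We call these paths *gaps*. All code words will start in class $0$, so the positions of all pieces can be chosen independently of $y$.

The points of $K$ that project to class $0$ have $m_i$-measure $1/\ell$. Among them, choose an $(n_i,\rho)$-separated set of at least $e^{n_i(h(m_i)-\beta)}$ points whose empirical measures at time $n_i$ are $o(1)$-close to $m_i$. The $i$-th code words are the projections of their orbit segments.

The *message* of $y\in B$ consists of:

* the times $j<n_0$ with $\varphi(T^jy)\notin C_{\mathcal P(T^jy)}$, together with the symbols $\mathcal P(T^jy)$ at those times;
* the $\mathcal P$-name of $y$ on $[n_0,N)$.

Since the base is typical, there are at most $\exp(n_0\omega(\eta)+(N-n_0)(h+\beta))$ messages. By (4), for large $N$ we can assign distinct tuples of code words to distinct messages. Write the tuple assigned to the message of $y$, and let $\varphi'$ be the resulting model.

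Outside the gaps, $\varphi'$ is $2\varepsilon_0$-close to the intended orbit segments. Taking $S$ to be the first $n_0$ levels gives the modification property, and the $W_1$ estimate follows as well. The estimate on $L$ follows because $L$ is continuous on the invariant measures carried near $\hat K$.

*Decoding.* We first show that the markers can be located. Suppose that $\varphi'(T^{j+i}y)$ is $2\varepsilon_0$-close to $f^iz$ for all $|i|\le j_1$. This holds when $j$ is the center of a marker. We claim that it holds at no other time.

On the intervals $[j-j_1,j-j_0]$ and $[j+j_0,j+j_1]$, the orbit is farther than $2\varepsilon_0$ from $K$. So these intervals consist of gap and marker times. Each is longer than a gap, and $N$ is large, so both lie in the same run gap–marker–gap. If $j_*$ is the center of that marker, then $|j-j_*|\le k_1$. Hence $\operatorname{dist}(z,f^{j-j_*}z)\le4\varepsilon_0$, which forces $j=j_*$.

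Thus the $f$-orbit of $\varphi'(y)$ determines, in a Borel way, the passages through the tower. By $\rho$-separation it determines the code words, and so the messages. At a level $j<n_0$ not listed in the message, the symbol is given by the nearest $C_P$. So $\varphi'(y)$ determines $\mathcal P(y)$ on the whole tower, and $\operatorname{err}(\varphi')\le1-N\nu(B)<\varepsilon$. ∎

**Lemma 3 (pushing).** *Assume (H2), and put $q=1-b/(4\Lambda)\in(0,1)$. Let $\varphi$ be a model, $a=-\lambda_c(\mu_\varphi)>0$, and $t=a/(4\Lambda)$. For every $\varepsilon>0$ there is a $(t,\varepsilon)$-modification $\varphi'$ with*
$$-qa\le\lambda_c(\mu_{\varphi'})<0,\qquad |L(\varphi')-L(\varphi)|<a .$$

*Proof. Constants.* Enlarge the target $K$ of $\varphi$ so that it is complete and contains $p$. The union of $K$ with the maximal invariant set of $U$ is $I$-dominated, and its strongest $u$-dimensional bundle is uniformly expanded. Choose a compact neighborhood $V$ of this union whose maximal invariant set $X$ has the same properties. Choose $k_2$ with $\bigcap_{|j|\le k_2}f^j(U)\subset V$.

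Let $\psi=\psi_c$. There are $C_0>0$ and $0<\kappa<a/4$ such that the sum of $\psi$ along any sufficiently fine pseudo-orbit of length $n$ in $K$ is at most $C_0-2\kappa n$.

Fix $\tau>0$ much smaller than $\kappa$ and $ta$. Take $\varepsilon_0<\varepsilon/4$ so small that the $\varepsilon_0$-neighborhood of $K$ lies in $\operatorname{int}V$, and the $\psi_i$, extended near $X$, vary by less than $\tau$ at distances at most $3\varepsilon_0$. Let $\delta$ be given by Lemma 1 with constants $2C_0,\kappa$. Let $G$ be the graph of $K$, with the orbit of $p$ among its vertices. Choose $k_3$ such that $f^{k_3}(\Delta^s)$ is within $\delta$ of $\mathrm{Orb}(p)$.

*Reaching the blender.* For $x\in K$, consider the pseudo-orbit formed by the backward orbit of $x$, a fine chain in $K$ from $x$ to $p$, and the forward orbit of $p$. Its shadow is a transverse intersection of $W^u_{\varepsilon_0/2}(x)$ with $W^s(\mathrm{Orb}(p))$, whose orbit lies in $\operatorname{int}V$.

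By the inclination lemma and (H2a), there are a disc $D_x\subset W^u_{\varepsilon_0}(x)$ and times $k'(x)$ and $k(x)\ge k'(x)+k_2$ such that:

* (H2b) applies to $f^{k(x)}(D_x)$;
* $f^j(D_x)\subset\operatorname{int}V$ for $0\le j\le k'(x)+k_2$;
* $f^j(D_x)\subset\operatorname{int}U$ for $k'(x)\le j\le k(x)$.

These conditions are open in $x$, so $k(x)$ can be taken bounded on $K$. By the choice of $k_2$, any point that (H2b) supplies in $f^{k(x)}(D_x)$ has its entire orbit in $V$, hence in $X$.

*Strings.* Take a tower of large height $N$ with typical base $B$, and let $n_0=\lfloor(1-t)N\rfloor$. For $y\in B$, put $x=\varphi(T^{n_0}y)$. Apply (H2b) to $f^{k(x)}(D_x)$ with
$$n=N-n_0-k(x)-k_3-k_0=tN+O(1),$$
and let $w_y=f^{-n_0-k(x)}(w)\in X$. This point has three properties.

1. For $j\le n_0$, $\operatorname{dist}(f^jw_y,\varphi(T^jy))\le\varepsilon_0$. For $j=1$ this distance tends to $0$ uniformly as $N\to\infty$.
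2. $\sum_{n_0\le j<N-k_0}\psi(f^jw_y)\ge btN-O(1)$. Indeed, by domination, the $c$-th singular value of $Df^n$ is uniformly comparable to $\|Df^n|E_c\|$ on $X$.
3. $f^{N-k_0}w_y$ is within $\delta$ of a point $p_y\in\mathrm{Orb}(p)$.

Attach to $G$ the path
$$\mathrm{pr}\,\varphi(y)\to fw_y\to\dots\to f^{N-k_0-1}w_y\to p_y.$$
We call its new vertices a *string*. Finitely many strings suffice. To see this, partition $B$ into finitely many sets on which $\mathrm{pr}\,\varphi$ is constant and each $\varphi T^j$, $j\le n_0$, varies by less than $\varepsilon_0$. Use one representative for each set.

*Tameness.* An initial piece of a string of length $n<n_0$ has $\psi$-sum at most $C_0-\kappa n$, by property 1. Since $t\le1/4$ and $y$ is typical, each longer initial piece has sum at most
$$-(1-t)aN+\tau N+\Lambda tN+o(N)\le-aN/3\le-C_0-\kappa N .$$
So each complete string absorbs the constant $C_0$ of the preceding segment in $G$. Hence (1) holds with $C=2C_0$ from every vertex of $G$ and from the start of every string. All paths in the enlarged graph are therefore tame. Their shadows form a member of $\mathcal K$, because $H$ is not hyperbolic.

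*The new model.* All closed paths in the enlarged graph have length divisible by $\ell$, so the strings respect the cyclic classes of $G$. Consequently $p_y$ is joined to $\mathrm{pr}\,\varphi(T^Ny)$ by a path of length $k_0$ in $G$. Above $y$, use the attached path followed by this one. Off the tower, keep $\mathrm{pr}\,\varphi$.

The resulting model $\varphi'$ is $3\varepsilon_0$-close to $\varphi$ on the first $n_0$ levels, so it is a $(t,\varepsilon)$-modification. Its $c$-th exponent is negative, as for every model. Finally, for large $N$,
$$\lambda_c(\mu_{\varphi'})\ge-(1-t)a+tb-O(\tau)-o(1)\ge-a+tb=-qa,$$
$$|L(\varphi')-L(\varphi)|\le2\Lambda t+O(\tau)+o(1)<a.\qquad∎$$

## 5. Proof of Theorem C

We first assume $h<h_*(\alpha)$ and construct the copies. We prove $h_*(\alpha)>0$ afterwards.

**Constants.** Let $\mathcal B\subset\mathcal E$ be a closed ball of small radius $r$ about $\alpha$. In case (ii) it is taken within the hyperplane. By concavity, we may assume $h_*>h+\theta$ on $\mathcal B$ for some $\theta>0$.

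Choose continuous functions $g_n\ge0$, none vanishing identically on $H$, such that every open set meeting $H$ contains the support of one of them. Mixing in a little of a periodic measure, we see that:

$(*)$ For all $\alpha'\in\mathcal B$ and $n$, there is $m\in\mathcal N$ with $L(m)$ arbitrarily close to $\alpha'$, with $h(m)>h+\theta$, and with $\int g_n\,dm>0$.

In case (ii), let $q$ be as in Lemma 3, and let $\Pi$ be the projection that sets the $c$-th coordinate to zero. In case (i), let $q=1/2$ and $\Pi=\mathrm{id}$. For small $A>0$ put
$$e_n=Aq^n,\qquad s_n=\frac{2e_n}{r}+\frac{\omega(2e_n)}{\theta},\qquad\sigma_n=\sum_{k\ge n}(e_k+s_k).$$
Then $\sigma_0\to0$ as $A\to0$. Assume $\sigma_0<1/4$.

**Induction.** We construct models $\varphi_n$, with measures $\mu_n$, such that
$$|L(\varphi_n)-\alpha|<e_n,\qquad\operatorname{err}(\varphi_n)<e_n.\tag{5}$$
By convexity of $\mathcal D$, there is $m\in\mathcal N$ with $h(m)>h$ and with $(m,L(m))$ arbitrarily close to $(\mu,\alpha)$. Apply Lemma 2 to any model, with $\eta=2$ and $s$ close to $1$. This gives $\varphi_0$ satisfying (5) and $W_1(\mu_0,\mu)<A$.

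Suppose $\varphi_n$ is given. In case (i), let $\tilde\varphi=\varphi_n$. In case (ii), obtain $\tilde\varphi$ from Lemma 3. Its parameter is $t_n<e_n/4$, and its $c$-th exponent lies in $(-e_{n+1},0)$. In both cases, if the precision is small enough,
$$|L(\tilde\varphi)-\alpha|<2e_n,\qquad\operatorname{err}(\tilde\varphi)<2e_n.$$
For the second inequality, thicken the compact sets that witness (5).

Put $v=\Pi(L(\tilde\varphi)-\alpha)$ and $\alpha'=\alpha-(1-s_n)v/s_n$. Then $\alpha'\in\mathcal B$. Choose $m$ by $(*)$. Since $s_n(h(m)-h)>s_n\theta>\omega(2e_n)$, Lemma 2 applies to $\tilde\varphi,m,s_n$ with $\eta=2e_n$. Let $\varphi_{n+1}$ be the result. The vector
$$(1-s_n)L(\tilde\varphi)+s_n\alpha'-\alpha=(1-s_n)(\mathrm{id}-\Pi)(L(\tilde\varphi)-\alpha)$$
has norm less than $e_{n+1}$. So we can ensure (5) for $n+1$, and also $\int g_n\,d\mu_{n+1}>0$.

**Choice of precisions.** The precision $\varepsilon$ of each modification can be chosen after the preceding model is known. We take it smaller than the parameter of that modification. Once $\varphi_n$ is built, we impose two further conditions on all later precisions.

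* Their sum is less than a third of the distances between some fixed compact sets witnessing $\operatorname{err}(\varphi_n)<e_n$.
* Inequality (3) holds for $g_{n-1}$, if $n\ge1$, and for the nonnegative functions $j\Lambda-\frac1k\log\|\wedge^jDf^k\|$, $1\le j\le d$.

Here $k=k(n)$ is chosen so that
$$\int\tfrac1k\log\|\wedge^jDf^k\|\,d\mu_n<S_j(\mu_n)+e_n,\qquad S_j:=\lambda_1+\dots+\lambda_j .$$
Only finitely many conditions are active at each step.

**The limit.** By the Borel–Cantelli lemma, $\varphi_n$ converges almost everywhere to an equivariant map $\varphi_\infty:Y\to H$. Its measure $\mu_\infty=\lim\mu_n$ satisfies $W_1(\mu_\infty,\mu)\le A+O(\sigma_0)$.

The first condition gives $\operatorname{err}(\varphi_\infty)\le e_n+2\sigma_n$ for every $n$. Hence $\mu_\infty$ is a copy of $T$.

For each function $g$ listed at stage $n$, inequality (3) gives
$$\int g\,d\mu_\infty\ge(1-2\sigma_n)\int g\,d\mu_n.$$
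Applied to the $g_n$, this yields $\operatorname{supp}\mu_\infty=H$.

If $H$ is $I$-dominated, then $L(\mu_\infty)=\alpha$ by continuity. If $I=\{1,\dots,d\}$, use the formula $S_j(\cdot)=\inf_k\int\frac1k\log\|\wedge^jDf^k\|\,d(\cdot)$. It gives
$$\limsup_{i\to\infty} S_j(\mu_i)\le S_j(\mu_\infty)\le S_j(\mu_n)+e_n+4d\Lambda\sigma_n .$$
Letting $n\to\infty$, we again get $L(\mu_\infty)=\alpha$.

**Positivity of $h_*(\alpha)$.** Delete from the construction every condition on entropy and decoding error, and take $s_n=2e_n/r$. What remains works for any finite-entropy system with an $\ell$-cycle factor. It gives models $\varphi_n\to\varphi_\infty$ with $L(\varphi_n)\to\alpha$ and $\operatorname{supp}\mu_\infty=H$.

Apply this to the product of a Bernoulli shift with the $\ell$-cycle. Its Pinsker factor is finite and $H$ is infinite, so $h(\mu_\infty)>0$. Take a finite partition $\xi$ with $\mu_\infty$-null boundaries and $h(\mu_\infty,\xi)>0$. Then $\varphi_n^{-1}\xi\to\varphi_\infty^{-1}\xi$ in measure. Hence $\liminf h(\mu_n)\ge h(\mu_\infty,\xi)>0$. Since $\mu_n\in\mathcal N$, we conclude that $h_*(\alpha)>0$.

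**Odometers.** Following [BDG], a periodic orbit $O'$ is a *$(\gamma,\varkappa)$-good approximation* of $O$ if a subset of $O'$ of proportion at least $\varkappa$ maps to $O$ with fibers of equal size, so that each point stays $\gamma$-close to its image for $\#O$ iterates. A *GIKN measure* is the limit of the measures on periodic orbits $O_n$ of increasing periods, where $O_{n+1}$ is a $(\gamma_n,\varkappa_n)$-good approximation of $O_n$, $\sum\gamma_n<\infty$ and $\prod\varkappa_n>0$.

An odometer has an increasing generating sequence of cyclic partitions $\mathcal Q$. Let $\varphi$ be a model and let $N=|\mathcal Q|$ be large. Then $\ell$ divides $N$, and $\varphi$ is close in measure to a $\mathcal Q$-measurable map. So for some $y$, the map that equals $\varphi(T^jy)$ on the atom of $T^jy$, $0\le j<N$, is close in measure to $\varphi$.

Project this segment to a graph as in Lemma 2. Replace its last $O(1)$ entries by a marker and two gaps that close the path. The resulting model is arbitrarily close to $\varphi$ in measure and in $L$. Because of the marker, it maps the atoms of $\mathcal Q$ bijectively onto a periodic orbit. Hence its decoding error tends to $0$ as $N\to\infty$.

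Perform this extra modification, with parameter $e_n/2$, at the end of each step. The proof above is unchanged. Now, for $n\ge1$, $\mu_n$ is carried by a periodic orbit $O_n$. A proportion at least $1-2(e_n+s_n)$ of $O_{n+1}$ lies as close to $O_n$ as we wish.

Fix $x_n\in O_n$, and let $\Gamma$ be the part of $O_{n+1}$ in a tiny ball about $x_n$. Map $f^j(\Gamma)$ to $f^j(x_n)$ for $0\le j<\#O_n$. This is the required good approximation, with $\gamma_n=2^{-n}$. ∎

## 6. Generic classes satisfy the hypotheses

For generic $f$, periodic orbits are hyperbolic, homoclinic classes are chain recurrence classes, and saddles of equal index in one class are homoclinically related [BC], [ABCDW]. We take the residual set to be invariant under $f\mapsto f^{-1}$.

We also use the usual Baire principle. Given countably many $C^1$-open properties of continuations of periodic orbits, a generic $f$ has one of them as soon as arbitrarily small perturbations of $f$ do.

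A periodic orbit is *simple* if its $d$ exponents are distinct. The next lemma follows an argument of [BDP], adding control of the period.

**Lemma 4.** *Let $f$ be generic, $O$ a periodic orbit of period $\pi$ in a nontrivial class $H$, $W$ an open set meeting $H$, and $j\ge1$. There is a simple periodic orbit that is homoclinically related to $O$, meets $W$, has period congruent to $\pi$ mod $j$, and has measure and Lyapunov vector $1/j$-close to those of $O$.*

*Proof.* The conclusion is open, so it suffices to obtain it by a small perturbation. Take $p\in O$ and a transverse point $z\in W^u(p)\cap W^s(p)$ whose orbit meets $W$. For all large $n$, a fixed horseshoe contains an orbit $O_n$ of period $n\pi$ that follows a fixed long piece of $\mathrm{Orb}(z)$ once and otherwise stays near $O$. We change the derivatives along $O_n$ by Franks' lemma.

Replace the derivative of each turn around $O$ by a fixed matrix near $Df^\pi(p)$, whose $k$-th power is diagonalizable with positive eigenvalues for some multiple $k$ of $j$. A further small change every $k$ turns replaces this power by $B=\operatorname{diag}(b_1>\dots>b_d>0)$, in a suitable basis.

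Take $n\equiv1\pmod k$. The remaining part of $O_n$ then has fixed length. Perturb its derivative to a fixed matrix $R$ whose leading principal minors are nonzero. The derivative at the period is now $RB^{n'}$, with $n'=n/k+O(1)$.

Both the trace and the norm of its $i$-th exterior power are comparable in modulus to $(b_1\cdots b_i)^{n'}$. Hence so is the spectral radius. The exponents of $O_n$ thus converge to the numbers $(k\pi)^{-1}\log b_i$, which are distinct and close to the exponents of $O$. The orbit $O_n$ lies in the continuation of the horseshoe, so it remains related to $O$. ∎

**Lemma 5.** *Let $x\in W^u(O_1)\cap W^s(O_2)$ be nonperiodic, with $O_1,O_2$ simple. After an arbitrarily small perturbation of the derivative at $x$, the set $O_1\cup O_2\cup\mathrm{Orb}(x)$ has a dominated splitting into lines.*

*Proof.* By the cone criterion, there is a unique $i$-plane $F_i\subset T_xM$ whose backward iterates converge to the sum of the $i$ strongest eigenlines of $O_1$. Likewise, there is a unique $(d-i)$-plane $F'_i$ whose forward iterates converge to the sum of the $d-i$ weakest eigenlines of $O_2$.

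Perturb so that $F_i\oplus F_i'=T_xM$ for all $i$. Each of these splittings then extends to a continuous invariant splitting of the compact set. It is dominated, because all invariant measures of the set are carried by $O_1\cup O_2$. ∎

**Verification of (H1).** Let $u$ be an index occurring in $H$. By Lemma 5 and the Baire principle, any two simple orbits of index $u$ in $H$, possibly equal, are joined by a transverse connecting orbit whose closure has a dominated splitting into lines.

Given two members of $\mathcal K$, join periodic orbits in them in both directions. If $I=\{1,\dots,d\}$, use such connections. If $H$ is $I$-dominated, use any transverse connections. The union is a proper subset of $H$, because proper compact invariant subsets of a transitive set are nowhere dense. So the union belongs to $\mathcal K$.

The remaining parts of (H1) follow in the same way and from Lemma 4. Lemma 4 with $j=\ell$ also shows that $\ell$ is the gcd of *all* periods of index $u$ in $H$. In particular, $\ell$ divides $\ell(H)$.

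**Proposition 6.** *If $f$ is generic and $H$ contains saddles of indices $u$ and $u+1$, then (H2) holds. Moreover, the maximal invariant set of $U$ has a dominated splitting into lines.*

*Proof.* By Lemma 4, choose simple saddles $p,\bar p\in H$ of indices $u$ and $u+1$. By the Baire principle, it suffices to obtain (a) and (b) robustly for $p$ after an arbitrarily small perturbation.

*Step 1: three connections.* We use the following consequence of the existence of flip-flop configurations ([BBD]; see [BZ, Proposition 2.28]). Generically, such a class contains a saddle $p'$ of index $u$ and a basic set $\Gamma$ of index $u+1$ such that:

* every disc $C^1$-close to a certain $u$-disc in $W^u(p')$ meets $W^s(\Gamma)$;
* $W^u(\Gamma)$ meets $W^s(\mathrm{Orb}(p'))$ transversally.

The saddle $p$ is homoclinically related to $p'$, and $\bar p$ is homoclinically related to $\Gamma$. So there is a transverse point $y\in W^u(\mathrm{Orb}(\bar p))\cap W^s(\mathrm{Orb}(p))$.

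Choose three small discs in $W^u(\mathrm{Orb}(p))$, with pairwise disjoint orbits, that cross $W^s(\mathrm{Orb}(p'))$ transversally. By the inclination lemma they contain points $x_1,x_2,x_3\in W^s(\Gamma)$.

Let $\Gamma'$ be a chain transitive hyperbolic set containing $\Gamma$ and $\bar p$. By shadowing, $x_j$ is a limit of points of $W^s(\mathrm{Orb}(\bar p))$ whose forward orbits follow that of $x_j$ and then stay near $\Gamma'$. Each $x_j$ is isolated in the compact set formed by $\Gamma'$ and the orbits of $p,y,x_1,x_2,x_3$. Hence tiny translations in fixed small balls about the $x_j$ create three connections from the orbit of $p$ to that of $\bar p$. They leave the orbit of $y$ unchanged.

*Step 2: domination.* Apply Lemma 5 to the four connections. The resulting cycle has a dominated splitting into lines. The sum of the $u$ strongest lines is uniformly expanded, since this holds on both periodic orbits. Fix a compact neighborhood $U$ of the cycle, and a $C^1$-neighborhood of the diffeomorphism, for which the maximal invariant set keeps these properties. All further perturbations stay in this neighborhood.

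*Step 3: affine form.* We put the cycle in the affine form of [ABCDW] and [BD]. Linearize near the two periodic orbits, and restore the connections by tiny translations. Take the transitions between points so close to the saddles that the invariant splitting there is almost the coordinate splitting. Small changes near the finitely many points of each transition then make it affine and block diagonal.

We obtain coordinates $(\xi,v,\zeta)\in\mathbb R^{d-u-1}\times\mathbb R\times\mathbb R^u$ near $p$ and near $\bar p$ with the following properties.

* The return maps $P,\bar P$, taken at twice the periods, are diagonal. They contract $\xi$ and expand $\zeta$. Their central multipliers satisfy $0<\gamma<1<\bar\gamma$, and we arrange that $\log\gamma/\log\bar\gamma$ is irrational.
* The transition $\Phi_j$ along $x_j$ sends a point $(0,0,\zeta_j)$ near $p$ to a point $(\xi_j,0,0)$ near $\bar p$. Its central part is $v\mapsto\kappa_jv$.
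* The transition $\Psi$ along $y$ sends a point $(0,v_-,\zeta_-)$ near $\bar p$ to a point $(\xi_+,v_+,0)$ near $p$. Its central part is $v\mapsto v_++\kappa_0(v-v_-)$.

*Step 4: the blender.* Let $R$ be the box of small radius $\rho$ about $(\xi_+,v_+,0)$. By irrationality, for $j=1,2$ there are arbitrarily large $m_j,n_j$ such that $\beta_j=\kappa_0\kappa_j\gamma^{m_j}\bar\gamma^{n_j}$ satisfies $1<|\beta_j|<3/2$.

Compose $\Phi_j$ with a central translation, chosen so that the return map $\Theta_j=\Psi\bar P^{n_j}\Phi_jP^{m_j}$ has central part
$$v-v_+\longmapsto\beta_j\big(v-v_++(-1)^j\rho/4\big).$$
This translation has size $O(\bar\gamma^{-n_j})$. Compose $\Phi_3$ with the central translation by $\bar\gamma^{-n_3}v_-$, with $n_3$ large. The three perturbations have fixed disjoint supports, so they are arbitrarily $C^1$-small.

For large $m_j,n_j$, the map $\Theta_j$ is defined on the slab of $R$ where $\zeta$ lies in a certain tiny ellipsoid near $0$. It expands this ellipsoid onto $\{|\zeta|\le2\rho\}$, and it sends $\xi$ very close to $\xi_+$. For small $\rho$, all intermediate iterates lie in $\operatorname{int}U$.

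Let $\mathfrak D$ be the family of $C^1$ graphs over $\{|\zeta|\le\rho\}$ with slope less than $1/100$ on which $|\xi-\xi_+|<\rho/2$ and $|v-v_+|<\rho/2$. Given such a graph, apply $\Theta_1$ if $v\ge v_+$ at $\zeta=0$, and $\Theta_2$ otherwise. The image contains an almost flat graph on which
$$|v-v_+|\le\tfrac32\big(\tfrac14+\tfrac1{100}\big)\rho<0.4\rho.$$
So the image contains a member of $\mathfrak D$, with a uniform margin. We also have three further facts.

* Each $\Theta_j$ preserves and uniformly expands a thin cone about the $(v,\zeta)$-space, which has dimension $u+1$.
* Each member of $\mathfrak D$ crosses $W^s_{\rm loc}(p)=\{\zeta=0\}$, at a point whose forward orbit lies in $\operatorname{int}U$.
* The map $\Psi\bar P^{n_3}\Phi_3$ sends a piece of $W^u_{\rm loc}(p)$ onto a flat disc $\Delta^u$ over $\{|\zeta|\le2\rho\}$, with $v=v_+$ and $\xi$ near $\xi_+$. The backward orbit of $\Delta^u$ lies in $\operatorname{int}U$, and every disc close to $\Delta^u$ contains a member of $\mathfrak D$.

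All these properties are $C^1$-robust, and (a) holds.

To prove (b), let $N_0$ bound the two return times, and put $\Delta^s=\bigcup_{i=0}^{N_0}f^i(W^s_{\rm loc}(p)\cap R)$. Given $D$ and $n$, follow successive members of $\mathfrak D$ up to the last return before time $n$. Take the intersection of the last one with $W^s_{\rm loc}(p)$, and pull it back to a point $w\in D$. The expanded cone gives the bound on the singular value. ∎

## 7. Proofs of Theorems A and B

We use the generic ergodic closing lemma [ABC, Theorem 3.8]: every ergodic measure is a limit of periodic measures whose supports and Lyapunov vectors converge to its own. If the measure is carried by an isolated class, these periodic orbits eventually lie in the class.

**Proof of Theorem A.** Take $I=\{1,\dots,d\}$. Since $\alpha$ is an interior point, its coordinates are distinct, so at most one vanishes. Let $u$ be the number of positive coordinates. By Lemma 4, $\mathcal E$ contains the vectors of all periodic orbits of index $u$ in $H$.

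If no coordinate vanishes, these vectors are dense near $\alpha$, and case (i) of Theorem C holds.

If $\alpha_{u+1}=0$, then $H$ contains saddles of indices $u$ and $u+1$, and Proposition 6 gives (H2). The vectors of index $u$ are dense in a half-ball about $\alpha$, and $\mathcal E$ is closed. So case (ii) holds.

If $h(T)<h_*(\alpha)$, some $\mu$ satisfies $(\mu,\alpha,h(T))\in\mathcal D$. This proves (1).

For (2), approximate an ergodic $\mu$ with $L(\mu)=\alpha$ by periodic orbits in $H$. Along a subsequence they have a common index. If this index is $u$, Lemma 4 gives $(\mu,\alpha,0)\in\mathcal D$, and Theorem C applies. Otherwise $\alpha_{u+1}=0$ and the index is $u+1$. In that case, apply the same argument to $f^{-1}$ and $T^{-1}$. ∎

**Proof of Theorem B.** Inverting time if necessary, assume $\alpha\le0$. Take $u=\dim E^{uu}$ and $I=\{u+1\}$. In (G), hypotheses (H1) and (H2) were verified in §6.

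In (M), let $p$ be a saddle of index $u$, so that $W^u(p)$ is a strong unstable leaf. By minimality, every sufficiently large strong unstable disc crosses $W^s_{\rm loc}(p)$. Hence all such saddles are homoclinically related, and their transverse homoclinic points are dense. This gives (H1). Since $W^u(p)$ crosses $W^s(f(p))$, we also get $\ell=1$.

The unstable blender-horseshoe has an open family of $u$-discs, the image of each containing another. Along these discs an invariant $(u+1)$-dimensional cone field is uniformly expanded. By minimality, $W^u(p)$ contains a disc $\Delta^u$ of the family, and there is $N_0$ such that $f^{N_0}(D)$ meets $W^s_{\rm loc}(p)$ for every disc $D$ of the family (see [CD, Lemma 7.1]). So (H2) holds with $U=M$ and $\Delta^s=f^{-N_0}(\overline{W^s_{\rm loc}(p)})$.

We use three approximation results for an ergodic measure $\mu$ on $H$.

* If $\lambda_c(\mu)<0$, there are basic sets of index $u$ near its support that approximate $\mu$ in the weak$^*$ topology and in entropy ([C, Proposition 1.4], [Ge]). Hence $(\mu,\lambda_c(\mu),h(\mu))\in\mathcal D$.
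* In (M), a measure with $\lambda_c(\mu)=0$ is also approximated, in the weak$^*$ topology and in entropy, by basic sets of index $u$ ([DGS], [YZ]). Hence $(\mu,0,h(\mu))\in\mathcal D$.
* In (G), if $\lambda_c(\mu)=0$, the ergodic closing lemma gives $(\mu,0,0)\in\mathcal D$, possibly after inverting time.

Iterating Lemma 3 shows that $0\in\mathcal E$. By convexity, $\mathcal E\supset(\alpha_{\inf},0]$. So Theorem C applies, in case (i) if $\alpha<0$ and in case (ii) if $\alpha=0$. Since $h_*(\alpha)>0$, this gives (1) and (2).

Under the assumptions of (3), the first two approximation results give $h_*(\alpha)\ge\mathcal H(\alpha)$. They also give $(\mu,\alpha,h(T))\in\mathcal D$ whenever $\mu\in\mathcal M^\alpha_{\rm erg}$ and $h(\mu)\ge h(T)$. Every such $\mu$ therefore lies in $\overline{\mathcal C}$. Conversely, entropy is upper semicontinuous on strongly partially hyperbolic sets [DFPV], so every measure in $\overline{\mathcal C}$ has entropy at least $h(T)$. ∎

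The Addendum follows from the last assertion of Theorem C.
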